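# Exact brachistochrone between non-equilibrium steady states of the Brownian gyrator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shortest connection between two steady states of a Brownian gyrator, driven by a non-repulsive trap with stiffness $k\le k_{\max}$ and coupling $u$. Earlier work examined protocols with up to three bangs in the limit $k_{\max}\to\infty$. It left open whether longer sequences are faster, and obtained a connection time that has jumps and diverges as $u_f^{-2}$ for small target coupling. We solve this limit over all admissible protocols. The minimum time is given by explicit algebraic conditions, is continuous in the target state, and is always shorter than the relaxation time. For small $u_f$, four bangs are needed and the divergence disappears. We also treat finite $k_{\max}$, and prove that five time windows, in one of two prescribed orders, always suffice. One of these windows may be a singular arc with an isotropic trap. This arc is unavoidable for small $u_f$, where the minimum time is $k_{\max}^{-1}\ln(1/|u_f|)$ plus a constant that we compute.

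## I. Introduction

Swift state-to-state transformations take a stochastic system to a prescribed state in a finite time, instead of waiting for it to relax [3]. When the driving is bounded, there is a shortest duration for this task, and the protocol that attains it is called the brachistochrone. Connections between non-equilibrium steady states (NESSs) are especially demanding, because several moments must reach their targets simultaneously with only a few controls. Brachistochrones have been obtained for thermally driven granular gases and harmonic oscillators [4,5].

The Brownian gyrator is a natural system in which to pose the question for mechanical driving. It consists of an overdamped particle in a planar harmonic trap, with a different bath acting on each coordinate [6], and it has been built in the laboratory [7]. Baldassarri, Puglisi and Sesta constructed finite-time connections between its NESSs [8]. More recent works address the steering of covariance matrices with gains of fixed spectrum [9] and the shortest gyrator cycle that delivers work [10], which are different optimisation problems.

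The brachistochrone problem for the gyrator was formulated by Patrón, Plata and Prados [2], and is the subject of Chapter 6 of the thesis [1]. For infinite compression, $k_{\max}\to\infty$, they built all the protocols with at most three bangs and selected the fastest one for each target. The resulting time is discontinuous along certain curves and, for a coupled initial state, diverges as $u_f^{-2}$. They pointed out that the optimality of these protocols against longer sequences remained unproved. For finite $k_{\max}$, they obtained no bound on the number of switchings.

Here we settle both questions. For infinite compression, we obtain the minimum time over all protocols. This confirms the three-bang solutions for part of the targets, and improves on them by an unbounded factor for others. For finite $k_{\max}$, we reduce the problem to two explicit sequences with at most five time windows, and derive the exact behaviour of the minimum time for weak target coupling.

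Section II recalls the model, and Sec. III states the control problem and the main results. The limit of infinite compression is solved in Sec. IV, and finite compression is analysed in Sec. V. Section VI discusses the minimum time as a function of the target, and Sec. VII contains the conclusions. The longer technical arguments are given in the appendices.

## II. Model

With unit friction coefficient, the position $(\xi_1,\xi_2)$ obeys

$$
d\xi_j=-\partial_jU\,dt+\sqrt{2k_B\Theta_j}\,dB_j,\qquad U=\tfrac12k(\xi_1^2+\xi_2^2)+u\,\xi_1\xi_2, \tag{1}
$$

where $B_1,B_2$ are independent Wiener processes and the temperatures $\Theta_1\ne\Theta_2$ are fixed. The normal modes $q_{1,2}=(\xi_1\pm\xi_2)/\sqrt2$ have stiffnesses $\omega_1=k+u$ and $\omega_2=k-u$. Starting from a NESS, the distribution stays Gaussian and centred. It is determined by

$$
x=\frac{\langle q_1^2\rangle}{k_B(\Theta_1+\Theta_2)},\qquad y=\frac{\langle q_2^2\rangle}{k_B(\Theta_1+\Theta_2)},\qquad c=\frac{\langle q_1q_2\rangle}{k_B(\Theta_1-\Theta_2)}.
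$$

These are the variables $z_1,z_2,z_3$ of Refs. [1,2], and they satisfy

$$
\dot x=1-2\omega_1x,\qquad \dot y=1-2\omega_2y,\qquad \dot c=1-(\omega_1+\omega_2)c. \tag{2}
$$

At the NESS with parameters $|u|<k$,

$$
x=\frac1{2(k+u)},\qquad y=\frac1{2(k-u)},\qquad c=\frac1{2k}=\frac{2xy}{x+y}. \tag{3}
$$

Two combinations of the moments will be useful. The first is the reduced correlation $\rho=c/\sqrt{xy}$. Equation (2) gives

$$
\dot\rho=\frac12\Big(\frac1x+\frac1y\Big)\big[\rho_s(x,y)-\rho\big],\qquad \rho_s(x,y)=\frac{2\sqrt{xy}}{x+y}\le1, \tag{4}
$$

in which the controls do not appear. At a NESS, $\rho=\rho_s=\sqrt{1-r^2}$, with $r=|u|/k$. The second combination is $W=\sqrt{xy}-c$, for which

$$
\dot W=-2kW+\big(\rho_s^{-1}-1\big). \tag{5}
$$

## III. The control problem. Main results

### A. Control set and notation

We write $K=k_{\max}$. The admissible protocols are the measurable functions with

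$$
|u(t)|\le k(t)\le K. \tag{6}
$$

As in Refs. [1,2], the vertices of this triangle in the $(k,u)$ plane are $\mathrm O=(0,0)$, $\mathrm P=(K,K)$ and $\mathrm N=(K,-K)$. We also need the midpoint $\mathrm S=(K,0)$ of the edge NP. An *arc* is a time window with constant control, and a word such as PON lists the arcs in chronological order.

On an O arc the three moments grow at unit rate. For $K\to\infty$, a P arc becomes an instantaneous compression $(x,c)\to(\lambda^2x,\lambda c)$, with $0<\lambda\le1$. An N arc acts in the same way on $(y,c)$. Neither compression changes $\rho$.

Subscripts $i$ and $f$ denote the initial and target NESSs, both in the interior of the triangle. The case $u_i=u_f=0$ was solved in Refs. [1,2]. If $u_f=0\ne u_i$, there is no connection for any finite $K$, since Eq. (5) keeps $W$ positive. We therefore take $u_f\neq0$. The symmetry $u\to-u$ exchanges $x\leftrightarrow y$ and $\mathrm P\leftrightarrow\mathrm N$, so we may assume that

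$$u_f<0,\qquad\text{i.e.}\qquad x_f>y_f .$$

The relaxation time of the target trap is then $t_{\rm R}=[2(k_f-|u_f|)]^{-1}=x_f$.

The linearisation of Eq. (2) at the target has a diagonal drift with three distinct eigenvalues, and an input matrix with no zero row. It is thus controllable. By the linear test [11, Theorem 3.8], for every $\delta>0$ any two states close enough to the target can be joined in time $\delta$. Since the constant control $(k_f,u_f)$ brings the system arbitrarily close to the target, a connection exists. The dynamics is affine in the controls and the control set is compact and convex, so Filippov's theorem [12] provides a fastest connection.

We denote its duration by $t^*(K)$. This is a non-increasing function of $K$, and we define $t_\infty=\lim_{K\to\infty}t^*(K)$.

### B. Main results

Suppose that $(x_i,y_i)$ is instantaneously compressed to $(X,Y)$ and the trap is then switched off for a time $T$. The reduced correlation becomes

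$$
F(X,Y;T)=\frac{T+\rho_i\sqrt{XY}}{\sqrt{(X+T)(Y+T)}}. \tag{7}
$$

Because $\dot x,\dot y\le1$, no connection is shorter than

$$
t_0=\max\{0,\;x_f-x_i,\;y_f-y_i\}. \tag{8}
$$

**Theorem 1 (infinite compression).**

(a) *Let $r_f\le r_i$. Then $t_\infty$ is the smallest $T\in[t_0,x_f]$ such that $\Phi(T)\ge\rho_f$, where*

$$
\Phi(T)=F(x_f-T,\,Y_T;\,T),\qquad Y_T=\min\{y_i,\ \rho_i^2(x_f-T)\}. \tag{9}
$$

*In particular, $t_\infty\ge t_1$, with*

$$
t_1=\max\Big\{t_0,\ t_{\rm R}\Big(1-\frac{r_f^2}{r_i^2}\Big)\Big\}, \tag{10}
$$

*and $t_\infty=t_1$ whenever $\rho_i^2(x_f-t_1)\le y_i$. This condition holds if $u_iu_f<0$, and also for all sufficiently small $|u_f|$.*

(b) *Let $r_f>r_i$. If $t_0\ge y_f$, then $t_\infty=t_0$. Otherwise, $t_\infty$ is the smallest $T\in[t_0,y_f]$ such that*

$$
\min\{F(x_i,y_f-T;T),\ F(x_f-T,y_i;T)\}\le\rho_f. \tag{11}
$$

*In every case, $t_\infty<t_{\rm R}$.*

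When $t_\infty>t_0$, the limiting protocol can be read from these formulas. In case (a) it is the four-bang protocol PNON, which reduces to PON if $Y_T=y_i$. In case (b) it is NOP or PON, according to which term attains the minimum in Eq. (11).

**Theorem 2 (finite compression).** *For every finite $K$, there is a brachistochrone of one of the forms*

$$
\mathrm V_1\,\mathrm S\,\mathrm V_2\,\mathrm O\,\mathrm V_2\qquad\text{or}\qquad \mathrm V_1\,\mathrm O\,\mathrm V_2\,\mathrm V_1,\qquad \mathrm V_1,\mathrm V_2\in\{\mathrm P,\mathrm N\}, \tag{12}
$$

*where some arcs may be absent. Every brachistochrone that is not confined to one edge of the triangle has one of these forms. Along such a protocol, $x=y$ on the S arc, and $c=y$ (respectively $c=x$) on an O arc that lies between two N (respectively P) arcs.*

For the last result, let $u_i\ne0$, and let $z_-<z_+$ be the two numbers $x_i,y_i$. Compressing the larger variance at the maximum rate makes the two variances equal at the time $\tau_0$ that solves

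$$z_-+\tau_0=\frac1{4K}+\Big(z_+-\frac1{4K}\Big)e^{-4K\tau_0}.$$

We define

$$
W_*=e^{2K\tau_0}W(\tau_0)=e^{2K\tau_0}\Big(z_-+\tau_0-\frac1{2K}\Big)-c_i+\frac1{2K}>0. \tag{13}
$$

**Theorem 3 (weak target coupling).** *Fix $K$, $k_f$ and an initial NESS with $u_i\ne0$. As $u_f\to0$,*

$$
t^*(K)=\frac1{2K}\ln\frac{4k_f^3W_*}{u_f^2}+\frac1{2k_f}-\frac1{2K}+o(1). \tag{14}
$$

*For small enough $|u_f|$, every brachistochrone contains an S arc, so no bang-bang protocol is optimal.*

## IV. Brachistochrone for infinite compression

### A. Reduction to the range of the correlation

A *path* is a pair of positive Lipschitz functions $(x(t),y(t))$ on $[0,T]$ that joins $(x_i,y_i)$ to $(x_f,y_f)$ and satisfies $\dot x,\dot y\le1$. Every connection produces a path. Conversely, a path defines the bounded non-negative stiffnesses $\omega_1=(1-\dot x)/2x$ and $\omega_2=(1-\dot y)/2y$, which are admissible for large $K$. It is a connection exactly when Eq. (4) gives $\rho(T)=\rho_f$.

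Paths of duration $T>0$ exist if and only if $T\ge t_0$. They form a convex set, and $\rho(T)$ varies continuously along each segment of this set. The attainable values of $\rho(T)$ therefore form an interval, whose endpoints we call $\rho_-(T)\le\rho_+(T)$. Instantaneous compressions may be used to compute these endpoints: replacing a downward jump by a steep segment changes the solution of Eq. (4) by an arbitrarily small amount.

Let $t_-$ be the infimum of the durations with $\rho_-(T)\le\rho_f$, and $t_+$ that of the durations with $\rho_+(T)\ge\rho_f$. We claim that

$$
t_\infty=\max\{t_-,t_+\}. \tag{15}
$$

A connection of duration $T$ requires $\rho_-(T)\le\rho_f\le\rho_+(T)$, which gives the lower bound.

For the upper bound, take $T>\max\{t_-,t_+\}$ and choose $T'<T$ with $\rho_-(T')\le\rho_f$. Prolong a nearly minimising path over $[T',T]$ by a loop in which $x=x_f$, while $y$ dips slightly below $y_f$ and returns. Inside the loop $\rho_s<\rho_f$, so Eq. (4) gives $\rho(T)<\rho_f$. Similarly, a loop in which $x$ dips slightly has $\rho_s>\rho_f$ and yields a path with $\rho(T)>\rho_f$. The interval of attainable values thus contains $\rho_f$, which proves Eq. (15).

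The protocols that consist of a compression, a free evolution and a second compression give $\rho(T)=F(X,Y;T)$, with

$$
\max\{0,x_f-T\}\le X\le x_i,\qquad \max\{0,y_f-T\}\le Y\le y_i. \tag{16}
$$

The values at $X=0$ or $Y=0$ are understood as limits. We now show that these protocols determine $t_\pm$.

### B. Largest correlation

Define the non-decreasing functions $a(t)=\exp(-\int_t^T\omega_1)$ and $b(t)=\exp(-\int_t^T\omega_2)$. Integration of Eq. (2) gives

$$
x_f=x_ia(0)^2+\int_0^T\!a^2dt,\qquad y_f=y_ib(0)^2+\int_0^T\!b^2dt,\qquad c(T)=c_ia(0)b(0)+\int_0^T\!ab\,dt. \tag{17}
$$

Let $\bar a\in[a(0),1]$ and $\bar b\in[b(0),1]$ be the root mean squares of $a$ and $b$. Put $X=x_ia(0)^2/\bar a^2$ and $Y=y_ib(0)^2/\bar b^2$. Then $x_f=\bar a^2(X+T)$ and $y_f=\bar b^2(Y+T)$, so $(X,Y)$ belongs to the rectangle (16). The Cauchy–Schwarz inequality $\int ab\,dt\le T\bar a\bar b$ gives $\rho(T)\le F(X,Y;T)$. Hence $\rho_+(T)$ is the maximum of $F$ over the rectangle.

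Let $t_0\le T\le x_f$. In terms of the angles defined by $\tan^2\vartheta=X/T$ and $\tan^2\chi=Y/T$,

$$
F=\cos\vartheta\cos\chi+\rho_i\sin\vartheta\sin\chi=\cos(\vartheta-\chi)-(1-\rho_i)\sin\vartheta\sin\chi. \tag{18}
$$

Lowering both angles by the same amount does not decrease $F$. Neither does lowering $\vartheta$ alone while $\vartheta\ge\chi$. Since $x_f>y_f$, the lower limit of $\vartheta$ is at least that of $\chi$. The maximum is therefore attained at $X=x_f-T$.

For this value of $X$, the function $F$ increases with $Y$ up to $Y=\rho_i^2X$ and decreases afterwards. Its peak value satisfies

$$
F^2=\frac{\rho_i^2X+T}{x_f}=1-r_i^2\Big(1-\frac T{x_f}\Big). \tag{19}
$$

Consequently $\rho_+(T)\le\Phi(T)$, with equality unless $\rho_i^2X<y_f-T$. In that exceptional case, Eq. (19) gives $\Phi^2<y_f/x_f<\rho_f^2$. We conclude that $\rho_+(T)\ge\rho_f$ if and only if $\Phi(T)\ge\rho_f$.

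Along the free evolution from the initial state, $\rho_s\ge\rho_i$. Equation (4) then shows that

$$
\rho_+(T)\ge F(x_i,y_i;T)\ge\rho_i\qquad\text{for all }T\ge t_0. \tag{20}
$$

### C. Smallest correlation

Suppose first that $T\ge y_f$. We compress $y$ to a small value $\delta$ at time $T-y_f+\delta$ and then let it grow freely. This multiplies $c$ by $O(\sqrt\delta)$, and $\dot c\le1$ afterwards. Hence $c(T)\le y_f+O(\sqrt\delta)$. Equation (3) gives $c_f>y_f$, so

$$
\rho_-(T)<\rho_f\qquad\text{for }T\ge\max\{t_0,y_f\}. \tag{21}
$$

For $t_0\le T\le y_f$, Appendix A shows that $\rho_-(T)$ is the smallest value of $F$ at the four corners of the rectangle (16). By Eq. (18), $F$ decreases with $X$ for $X\ge Y$. The corner $(x_f-T,y_f-T)$ can thus be discarded in favour of $(x_i,y_f-T)$, and

$$
\rho_-(T)=\min\{F(x_i,y_f-T;T),\ F(x_f-T,y_i;T),\ F(x_i,y_i;T)\}. \tag{22}
$$

### D. Minimum time

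Let $r_f\le r_i$, so that $\rho_i\le\rho_f$. For $t_0\le T<y_f$, consider the free evolution that starts from $(x_f-T,y_f-T)$. It has $\rho_s\le\rho_f$ throughout, and so it ends with $\rho\le\rho_f$. Together with Eq. (21), this gives $t_-=t_0$. Hence $t_\infty=t_+$, which Sec. IV B identifies with the time in Theorem 1(a).

The right-hand side of Eq. (19) bounds $\Phi^2$ from above, with equality when $\rho_i^2(x_f-T)\le y_i$. This yields the statements about $t_1$. If $u_iu_f<0$, the condition follows from $x_f-t_1\le x_i<y_i$. For small $u_f$, it follows from $x_f-t_1\le x_fr_f^2/r_i^2$.

Now let $r_f>r_i$, so that $\rho_i>\rho_f$. Equation (20) gives $t_+=t_0$, and it also shows that the last entry of Eq. (22) exceeds $\rho_f$. Theorem 1(b) then follows from Eqs. (21) and (22).

Finally, $t_0<x_f$, $y_f<x_f$ and $\Phi(x_f)=1>\rho_f$. Thus $t_\infty<t_{\rm R}$ in both cases, and Theorem 1 is proved.

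## V. Brachistochrone for finite compression

In this section and in Appendices B and C, we choose units in which $2K=1$. The vertices P, N and O then correspond to $(\omega_1,\omega_2)=(1,0)$, $(0,1)$ and $(0,0)$. Equation (2) implies that $x,y>1/2$ and $c>1$ at all times.

### A. Pontryagin's Maximum Principle

For a brachistochrone of duration $T$, Pontryagin's principle [12] provides a non-zero vector $\psi$ with

$$\dot\psi_1=2\omega_1\psi_1,\qquad\dot\psi_2=2\omega_2\psi_2,\qquad\dot\psi_3=(\omega_1+\omega_2)\psi_3 .$$

At almost every time, the control maximises

$$
H=\psi_1+\psi_2+\psi_3+\omega_1\phi_{\rm P}+\omega_2\phi_{\rm N},\qquad \phi_{\rm P}=-2\psi_1x-\psi_3c,\quad \phi_{\rm N}=-2\psi_2y-\psi_3c. \tag{23}
$$

The maximum is a constant $h\ge0$, and each $\psi_j$ keeps its sign.

Suppose that $\psi_1\psi_2\le0$. Then either $\phi_{\rm P}-\phi_{\rm N}$ never vanishes, or $\phi_{\rm P}=\phi_{\rm N}$ never vanishes. In both cases the control stays on one edge. Appendix C shows that any protocol confined to an edge can be replaced by one of the form (12), with the same duration and final state. From now on, we consider a brachistochrone that is not confined to an edge.

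We can then write

$$
2\psi_1=\epsilon a^2,\qquad 2\psi_2=\epsilon b^2,\qquad \psi_3=-\epsilon\kappa ab,
$$

where $\epsilon=\pm1$ and $\kappa$ is constant. The positive functions $a,b$ satisfy $\dot a=\omega_1a$ and $\dot b=\omega_2b$, so they are multiples of those in Eq. (17). We attach one function to each vertex:

$$
m_{\rm P}=a^2x,\quad m_{\rm N}=b^2y,\quad m_{\rm O}=\kappa abc;\qquad \dot m_{\rm P}=a^2,\quad\dot m_{\rm N}=b^2,\quad\dot m_{\rm O}=\kappa ab. \tag{24}
$$

Then $\phi_{\rm V}=\epsilon(m_{\rm O}-m_{\rm V})$ for $\mathrm V=\mathrm P,\mathrm N$, and

$$
h=\epsilon\Big[\frac{a^2+b^2}2-\kappa ab\Big]+\max\{0,\phi_{\rm P},\phi_{\rm N}\}. \tag{25}
$$

The control selects the vertex with the largest $m_{\rm V}$ if $\epsilon=-1$, and the vertex with the smallest one if $\epsilon=+1$. The three functions can only coincide where $\kappa\rho=1$.

### B. The case $\epsilon=-1$

Wherever $m_{\rm P}>m_{\rm N}$, we have $\omega_2=0$, so $a/b$ is non-decreasing. If this inequality starts to hold at a zero of $m_{\rm P}-m_{\rm N}$, then $a\ge b$ there, and the difference never returns to zero. The same is true with P and N exchanged.

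The zeros of $m_{\rm P}-m_{\rm N}$ therefore form an interval $I$, which may be a point or empty. If $I$ has positive length, then $a=b$, $x=y$ and $\omega_1=\omega_2$ on it. On each side of $I$, only one of the vertices P and N can be used.

Let $M=\max\{m_{\rm P},m_{\rm N}\}-m_{\rm O}$. Since the control leaves the edge NP, $M\le0$ at some time. Equation (25) and $h\ge0$ then give $\kappa\ge1$, and $\kappa=1$ would force $h=0$.

Now $H$ vanishes at the final time for the interior control $(k_f,u_f)$, because the target is stationary. Thus $h=0$ would imply $\phi_{\rm P}=\phi_{\rm N}=0$ at that time, and hence $\kappa\rho_f=1$. This is impossible for $\kappa=1$, since $\rho_f<1$. We conclude that $\kappa>1$.

We now follow $M$ in time.

1. Before $I$, suppose that $m_{\rm P}>m_{\rm N}$. The ratio $a/b$ is non-decreasing and is at most one on reaching $I$. Hence $\dot M=a(a-\kappa b)<0$.
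2. On $I$, $\dot M=a^2(1-\kappa)<0$.
3. After $I$, or at all times if $I$ is empty, suppose that $m_{\rm N}>m_{\rm P}$. Then $\dot M=b(b-\kappa a)$, with $b/a$ non-decreasing. The sign of $\dot M$ can only pass through $-,0,+$ in this order. On an interval where it vanishes, $b/a$ is constant and the control is O.

The opposite orderings in steps 1 and 3 are symmetric. It follows that $M>0$ at most on an initial and a final interval, and that the control is O between them. Moreover, $M$ can only become positive again after $I$. The protocol is therefore of the form $\mathrm V_1\mathrm S\mathrm V_2\mathrm O\mathrm V_2$.

If the O arc lies between two N arcs, then $m_{\rm N}-m_{\rm O}$ is affine on it and vanishes at both ends. This gives $b=\kappa a$ and $c=y$.

### C. The case $\epsilon=+1$

Here $\kappa>0$, since otherwise the control would always be O. We first show that there are finitely many switchings, by examining the possible ties for the smallest $m_{\rm V}$.

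1. *Triple tie.* Here $\kappa=1/\rho\ge1$, and Eq. (25) gives $\kappa ab\le(a^2+b^2)/2$. If $a=b$, then $\kappa=1$ and $h=0$. Equation (25) then forces $a\equiv b$, so $x\equiv y$, which contradicts $x_f>y_f$. If $a\ne b$, the slope $\kappa ab$ lies strictly between $a^2$ and $b^2$. There is then an isolated switching between P and N.

2. *Tie $m_{\rm P}=m_{\rm N}<m_{\rm O}$.* The switching is isolated unless $a=b$. As long as $\min\{m_{\rm P},m_{\rm N}\}<m_{\rm O}$, the function
$$\Lambda=|m_{\rm P}-m_{\rm N}|+(a-b)^2$$
satisfies $0\le\dot\Lambda=(a-b)^2\le\Lambda$ almost everywhere. If it vanishes once, it vanishes on that whole interval. By the first case, such an interval cannot end at a triple tie. It would then cover $[0,T]$ and give $x_f=y_f$, so $a=b$ is excluded.

3. *Tie $m_{\rm P}=m_{\rm O}<m_{\rm N}$, or its mirror image.* Nearby, $a/b$ is non-decreasing and $\dot\phi_{\rm P}=a(\kappa b-a)$. If this derivative is non-zero at the tie, the switching is isolated. If it vanishes, then $\phi_{\rm P}\le0$ nearby, with equality only where $a/b$ stays constant. The control is then O on both sides.

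The protocol is thus a finite word in O, P and N. At each switching, the two functions $m_{\rm V}$ involved cross with different slopes. This excludes POP, because $\phi_{\rm P}$ is affine on an O arc and cannot have simple zeros at both of its ends.

Appendix B shows that a brachistochrone cannot contain OPO, PNP, PNOP or OPNO either. The mirror images of these words are excluded by symmetry. Any three consecutive arcs therefore use three different vertices, so the word runs cyclically through them. Up to the exchange of P and N, a cyclic word that avoids PNOP and OPNO is either PNO or a part of NOPN. Both are of the form (12), and this completes the proof of Theorem 2.

## VI. Behaviour of the minimum connection time

### A. Comparison with three-bang protocols

Theorem 1 shows that the protocols NOP and PON of Refs. [1,2] are optimal in case (b) whenever $t_\infty>t_0$. It also recovers the instantaneous connections found there, which have $r_f=r_i$ and $t_0=0$.

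The situation changes near the axis $u_f=0$. There, Refs. [1,2] select OPN, whose duration solves $F(x_i,y_i;T)=\rho_f$. For $u_i\ne0$ and $u_f\to0$, the two times behave as

$$
T_{\rm OPN}\sim\frac{x_i+y_i-2c_i}{r_f^2},\qquad\qquad t_\infty=t_{\rm R}\Big(1-\frac{r_f^2}{r_i^2}\Big)\longrightarrow\frac1{2k_f}. \tag{26}
$$

The physical reason is that free evolution adds the same amount to $x$, $y$ and $c$, and so drives $\rho$ towards one. The protocol OPN waits until this contribution overwhelms the initial moments. It is much faster to shrink the initial moments first.

As an example, take $(k_i,u_i)=(1,1/2)$ and $(k_f,u_f)=(2,-1/5)$. The moments $(x,y,c)$ follow the sequence

$$
\Big(\tfrac13,1,\tfrac12\Big)\xrightarrow{\ \rm PN\ }\Big(\tfrac1{90},\tfrac1{120},\tfrac1{120}\Big)\xrightarrow{\ \rm O\ }\Big(\tfrac5{18},\tfrac{11}{40},\tfrac{11}{40}\Big)\xrightarrow{\ \rm N\ }\Big(\tfrac5{18},\tfrac5{22},\tfrac14\Big),
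$$

which takes the time $t_\infty=4/15$. The duration of OPN solves $T^2-32T-8=0$. It equals $16+2\sqrt{66}$, about 120 times longer.

Both $t^*(K)$ and $t_\infty$ are continuous functions of the target for $u_f\ne0$. Indeed, the local controllability of Sec. III A joins two neighbouring targets in either direction in an arbitrarily short time. The jumps reported in Refs. [1,2] thus come from the restriction to three bangs.

### B. Weak target coupling at finite compression

We now prove Theorem 3. Note that $W_f=u_f^2/(4k_f^3)\,[1+o(1)]$.

For the upper bound, run the vertex N backwards from the target until $x=y$. This takes a time $O(|u_f|)$, during which $\rho_s^{-1}-1=O(u_f^2)$. By Eq. (5), the state reached has $W'=W_f[1+O(|u_f|)]$, and its value of $c$ is $c'=c_f+o(1)$. We reach that state from the initial NESS in three steps:

1. Compress the larger variance for the time $\tau_0$, until $x=y$.
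2. Apply S, under which $x=y$ and $W$ decays as $e^{-2Kt}$, until $W=W'$. At that moment $c=1/(2K)+o(1)<c'$.
3. Apply O, which preserves $x=y$ and $W$, until $c=c'$.

The first two steps together last $(2K)^{-1}\ln(W_*/W')$. The total duration is therefore the right-hand side of Eq. (14).

For the lower bound, consider a brachistochrone of duration $T$. Put $\ell(t)=2\int_0^tk\,dt'$ and $L=\ell(T)$. Equation (5) gives

$$
W_fe^{L}=\mathcal W\equiv W_i+\int_0^Te^{\ell}\big(\rho_s^{-1}-1\big)dt\ \ge W_i>0, \tag{27}
$$

so $L\to\infty$. The positive quantity $\tilde c=c-1/(2K)$ satisfies $d\tilde c/dt=(1-k/K)-2k\tilde c$. Hence $\tilde c_f\le\tilde c_ie^{-L}+\int_0^T(1-k/K)\,dt$, and

$$
T=\frac L{2K}+\int_0^T\Big(1-\frac kK\Big)dt\ \ge\ \frac1{2K}\ln\frac{\mathcal W}{W_f}+\frac1{2k_f}-\frac1{2K}-o(1). \tag{28}
$$

Comparison with the upper bound shows that $\mathcal W$ stays bounded and that $T=L/(2K)+O(1)$.

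A protocol confined to an edge lasts $x_f-x_i$, $y_f-y_i$ or $(2K)^{-1}\ln(\tilde c_i/\tilde c_f)$. These times stay bounded, so for small $|u_f|$ the brachistochrone is not of this type. It therefore has the form (12).

Suppose that it has no S arc. It then has at most three arcs at P or N, and one of them lasts a time $\tau\ge L/(6K)$. Assume that this is a P arc. At a time $s$ after its beginning,

$$x\le\frac1{4K}+(x_i+T)e^{-4Ks},\qquad y\ge s .$$

Thus $y/x\to\infty$ uniformly on the second half of the arc, and $\mathcal W\to\infty$. This is a contradiction, and the argument for an N arc is the same.

An S arc is therefore present, and $x=y$ on it. The single arc that precedes it must be the compression of duration $\tau_0$. Equation (27) then gives $\mathcal W\ge W_*$, and Eq. (28) completes the proof.

References [1,2] conclude that singular arcs cannot be joined to bangs. On the edge NP, their argument discards the solution $u=0$ of the singularity conditions. That solution is the arc S, which becomes available once the first bang has made $x=y$.

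## VII. Conclusions

We have obtained the minimum connection time between NESSs of the Brownian gyrator for infinite compression, with no restriction on the number of switchings. It is continuous in the target and always below the relaxation time. Since $t^*(K)\ge t_\infty$, Theorem 1 is also a speed limit for every finite maximum stiffness.

For finite compression, five arcs suffice, and weakly coupled targets require an isotropic singular arc. The limits $K\to\infty$ and $u_f\to0$ do not commute. The minimum time diverges logarithmically as $u_f\to0$ at fixed $K$, whereas it tends to $1/(2k_f)$ if $K\to\infty$ is taken first.

For general targets at finite $K$, we have no closed formula. Theorem 2 reduces the calculation to a finite-dimensional minimisation over the arc durations in Eq. (12), with explicit endpoint equations. We have not determined which sequence wins for each target, nor whether all four arcs of the second sequence are ever needed. Traps with two independent diagonal stiffnesses also remain open, since their normal modes rotate and Eq. (17) no longer applies.

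## Appendix A: Lower bound for the correlation

Let $t_0\le T\le y_f$, and put $D=x_i+T-x_f\ge0$. If $x$ is compressed only once, at time $\tau\in[0,T]$, the compression factor is

$$
\alpha_\tau^2=1-\frac D{x_i+\tau}=\frac{x_f-T+\tau}{x_i+\tau}\ge0.
$$

The corresponding function in Eq. (17), denoted by $a_\tau(t)$, equals $\alpha_\tau$ before $\tau$ and one afterwards. We define $\beta_\sigma$ and $b_\sigma(t)$ in the same way for a single compression of $y$ at time $\sigma$.

Consider an arbitrary path with $D>0$. Integration by parts in Eq. (17) gives $D=\int_0^T(x_i+\tau)\,d(a^2)(\tau)$. Hence $\pi(d\tau)=(x_i+\tau)\,d(a^2)(\tau)/D$ is a probability measure, and

$$
a(t)^2=1-\int_t^Td(a^2)=\int a_\tau(t)^2\,\pi(d\tau).
$$

Jensen's inequality yields $a\ge\int a_\tau\,\pi(d\tau)$. If $D=0$, then $a=a_\tau=1$ and the same inequality is trivial. An analogous bound holds for $b$.

Since $c(T)$ is bilinear in $(a,b)$ with positive weights, it is at least the minimum over $[0,T]^2$ of the single-compression value $C(\tau,\sigma)$. For $\sigma\le\tau$,

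$$
C(\tau,\sigma)=T-\tau+\alpha_\tau\big[\tau-\sigma+\beta_\sigma(c_i+\sigma)\big],
$$

and the expression for $\tau\le\sigma$ is symmetric. It remains to show that the minimum is attained at a corner.

Assume that $D>0$, and move the compression of $x$ without changing the order of the two compressions. Just before it, $x=x_i+\tau$ and $c=x-e$, with $e$ independent of $\tau$. The final value $C$ is an increasing affine function of $g(\tau)=\alpha_\tau c-\tau$. Using $\alpha'=(1-\alpha^2)/(2\alpha x)$ and $1/x=(1-\alpha^2)/D$, we find

$$
g'=(1-\alpha)\Big[\frac{(1+\alpha)c}{2\alpha x}-1\Big]=\frac{(1-\alpha)^2}{2\alpha}\Big[1-\frac eD(1+\alpha)^2\Big]. \tag{A1}
$$

Since $\alpha$ increases with $\tau$, this derivative can only change sign from positive to negative. Thus $g$ has no interior minimum. The same argument applies to the compression of $y$.

If one mode needs no compression, $C$ depends on a single time and the claim follows. Otherwise, a minimiser is either a corner or a point with $0<\tau=\sigma<T$. At such a point, let $x$ and $c$ be the values before both compressions. The left and right derivatives of $C$ with respect to $\tau$ are

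$$
\beta(1-\alpha)\Big[\frac{(1+\alpha)c}{2\alpha x}-1\Big]\qquad\text{and}\qquad(1-\alpha)\Big[\frac{(1+\alpha)\beta c}{2\alpha x}-1\Big].
$$

Because $0<\beta<1$, a non-positive left derivative implies a negative right derivative. The point is therefore not a minimiser.

The four corners of $[0,T]^2$ correspond to the four corners of the rectangle (16), as required.

## Appendix B: Excluded sequences

Throughout this appendix, $\epsilon=+1$.

### 1. Second variation

Varying the switching times to second order is a standard method for bounding their number [13]. We derive the form needed here directly.

Let $J=\psi(T)\cdot(x,y,c)(T)$, with $\psi(T)$ held fixed. For a perturbation $\delta\omega$, put $\nu_j(t)=\int_t^T\delta\omega_j\,dt'$. Equation (17) gives the exact expression

$$
J=\tfrac12\int e^{-2\nu_1}dm_{\rm P}+\tfrac12\int e^{-2\nu_2}dm_{\rm N}-\int e^{-\nu_1-\nu_2}dm_{\rm O},
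$$

where each unperturbed measure $dm_{\rm V}$ includes the mass $m_{\rm V}(0)$ at $t=0$. Up to cubic terms,

$$
\delta J=\int_0^T(\delta\omega_1\phi_{\rm P}+\delta\omega_2\phi_{\rm N})\,dt+\int\nu_1^2\,dm_{\rm P}+\int\nu_2^2\,dm_{\rm N}-\tfrac12\int(\nu_1+\nu_2)^2dm_{\rm O}. \tag{B1}
$$

Consider consecutive arcs that start and end with the same vertex, separated by switching times $t_1<\dots<t_n$. We use the following notation at $t_j$:

- $w_j$ is the common value of the two functions $m_{\rm V}$ that cross;
- $\gamma_j>0$ is the absolute difference of their slopes;
- $s_j$ is the value of $\omega_1-\omega_2$ before the switching minus its value after it.

We also put $S_j=s_1+\dots+s_j$, so that $S_n=0$.

Shift each $t_j$ by $\eta/w_j$. The first-order changes of $x(T)$, $y(T)$ and $c(T)$ are proportional to

$$\int\delta\omega_1m_{\rm P}\,dt,\qquad\int\delta\omega_2m_{\rm N}\,dt,\qquad\int(\delta\omega_1+\delta\omega_2)\,m_{\rm O}\,dt .$$

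Whenever the relevant control jumps, the accompanying $m_{\rm V}$ equals $w_j$. Each of these changes is thus a telescoping sum, and vanishes.

The first integral in Eq. (B1) equals $-\frac12\eta^2\sum_j\gamma_j/w_j^2+O(\eta^3)$. The other three give a double sum over switchings, in which the functions $m_{\rm V}$ are evaluated at the earlier time. Substituting each of the three kinds of switching (O–P, O–N and P–N) shows that the term with indices $j\le l$ is $\frac12\eta^2s_js_l/w_l$. Summation by parts then yields

$$
\delta J=\tfrac12\eta^2E+O(\eta^3),\qquad E=\sum_{j=1}^{n-1}S_j^2\Big(\frac1{w_j}-\frac1{w_{j+1}}\Big)-\sum_{j=1}^n\frac{\gamma_j}{w_j^2}. \tag{B2}
$$

We claim that $E>0$ contradicts optimality. The protocol uses all three vertices, so it has two switchings of different kinds. Shifting these two changes $(x(T),y(T))$ with a non-singular Jacobian, and changes $J$ only at second order. By the implicit function theorem, we can use them to keep $x=x_f$ and $y=y_f$ at the final time while varying three parameters:

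- the shift $\eta$;
- the length $\zeta\ge0$ of an inserted arc at a vertex that does not maximise $H$;
- the total duration $T'$.

At $T'=T$, a small $\eta$ alone increases $J$, because the correcting shifts are $O(\eta^2)$ and contribute only $O(\eta^3)$. A small $\zeta$ alone decreases $J$ at first order. Since $\psi_3\ne0$, the final value of $c-c_f$ takes both signs. Both signs persist for $T'$ slightly below $T$, and the intermediate value theorem gives an exact connection of duration $T'<T$.

### 2. The sequence OPO

On the P arc, $b$ is constant and $a$ grows from $a_1$ to $a_2$. The increments of $m_{\rm P}$ and $m_{\rm O}$ are equal, so $a_1+a_2=2\kappa b$. With $d=(a_2-a_1)/2$, we have $\gamma_j=a_jd$ and $w_2-w_1=(a_1+a_2)d$. Since $S_1^2=1$,

$$
E=\frac{d\,(w_2-w_1)}{w_1w_2}\Big(\frac{a_2}{w_2}-\frac{a_1}{w_1}\Big).
$$

Here $a_j/w_j=1/[\kappa b\,c(t_j)]$. On the P arc $\dot c=1-c<0$, and therefore $E>0$.

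### 3. The sequences PNP and PNOP

The function $a$ is constant between the two P arcs, and $b$ grows from $b_1$ to $b_2$ on the N arc. In both sequences,

$$S_1=2,\qquad w_1=a^2x(t_1),\qquad\gamma_1=a^2-b_1^2,\qquad\Delta\equiv w_2-w_1=\tfrac12(b_2^2-b_1^2).$$

Put $\gamma'=b_2^2-a^2$, so that $\gamma_1+\gamma'=2\Delta$. For PNP, $\gamma_2=\gamma'$. For PNOP, we have $\gamma_2=b_2^2-\kappa ab_2$ and $\gamma_3=\kappa ab_2-a^2$, so $\gamma_2+\gamma_3=\gamma'$, and also $w_3>w_2$. In either case,

$$
w_1w_2E\ \ge\ 4\Delta-\gamma_1\frac{w_2}{w_1}-\gamma'\frac{w_1}{w_2}\ \ge\ \Delta\Big(2-\frac{\gamma_1}{w_1}\Big)\ >\ \Delta\Big(2-\frac1{x(t_1)}\Big)>0.
$$

### 4. The sequence OPNO

This sequence already violates the maximum principle. Let $2p$ and $2n$ be the durations of the P and N arcs, and let $R=a/b$ at the switching between them. Define

$$
A=e^{-p}\cosh p,\qquad A'=e^{-p}\,\frac{\sinh p}p,\qquad B=e^{n}\cosh n,\qquad B'=e^{n}\,\frac{\sinh n}n.
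$$

The rule of the smallest $m_{\rm V}$ at the three switchings orders the increments of these functions. On the P arc, $\Delta m_{\rm N}\le\Delta m_{\rm P}\le\Delta m_{\rm O}$. On the N arc, $\Delta m_{\rm O}\le\Delta m_{\rm N}\le\Delta m_{\rm P}$. Integrating Eq. (24), these four inequalities become

$$
1\le R^2AA',\qquad RA\le\kappa,\qquad \kappa R\le B,\qquad BB'\le R^2.
$$

The two middle inequalities give $R^2A\le B$. The outer ones then give $AB'\le1\le BA'$.

It follows that $B/B'\ge A/A'$, that is, $n\coth n\ge p\coth p$. Hence $n\ge p$, and

$$AB'=e^{n-p}\,\cosh p\,\frac{\sinh n}{n}>1,$$

which is a contradiction.

## Appendix C: Protocols confined to an edge

On an edge, the duration $T$ fixes one of the three final moments. We hold a second one at its target value and maximise or minimise the third. Both extrema exist by Filippov's theorem, and they obey the maximum principle for the two remaining variables. We show that both belong to a connected family of protocols of the form (12). This family then attains every intermediate value.

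*Edge ON.* Here $x(T)$ is fixed and $a$ is constant. We impose $y(T)=y_f$. If $\psi_2\psi_3\ge0$, the function $\phi_{\rm N}$ never vanishes and the control is constant. Otherwise, the maximum of $c(T)$ corresponds to $\epsilon=-1$, and the minimum to $\epsilon=+1$. In both cases $\dot\phi_{\rm N}=\epsilon b(\kappa a-b)$, with $b$ non-decreasing. As in Sec. V, the maximiser has the form NON and the minimiser has the form ONO.

If both O arcs of the minimiser were present, the mirror image of Appendix B2 would give $E>0$. After restoring $y(T)$ by an $O(\eta^2)$ shift of one switching, we would obtain a smaller $c(T)$. The minimiser is therefore ON or NO, and both are particular cases of NON.

In the family NON, $y(T)$ decreases strictly with the duration of each N arc. The condition $y(T)=y_f$ thus defines a continuous curve, unless it forces the constant control N. The edge OP is symmetric.

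*Edge NP.* Here $c(T)$ is fixed, and we impose $x(T)=x_f$. If $\psi_1\psi_2\le0$, the control is constant. Otherwise, the minimum of $y(T)$ has $\epsilon=-1$, and the first two paragraphs of Sec. V B give the form $\mathrm V_1\mathrm S\mathrm V_2$.

The maximum has $\epsilon=+1$. The function $\Lambda$ of Sec. V C shows that either the control is S throughout, or all switchings are isolated crossings. In the latter case, Appendix B3 excludes PNP and NPN in the same way as above. The maximiser is thus also of the form $\mathrm V_1\mathrm S\mathrm V_2$.

Parametrise this family by the signed durations $\sigma_1,\sigma_2$ of its outer arcs, positive for P and negative for N, with $|\sigma_1|+|\sigma_2|\le T$. Fix $\sigma_1-\sigma_2\in[-T,T]$. As $\sigma_1+\sigma_2$ increases from $-T$ to $T$, the value of $x(T)$ decreases strictly from that of the constant control N to that of the constant control P. The condition $x(T)=x_f$ therefore defines a continuous curve, which contains both extremisers.
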